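# Determining sets on hyperbolic manifolds: short direct proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fridman, Ma and Vigué proved that a hyperbolic manifold of dimension $n$ contains $n+1$ points such that a holomorphic self-map fixing them is the identity. For automorphisms, they showed that $n$ points suffice unless the manifold is the ball, and that determining tuples are generic whenever they exist. We give a short proof of all three statements from textbook facts. It uses neither Vigué's theorem on bounded domains, nor the Greene–Krantz characterization of the ball, nor a classification of subgroups of $U(2)$.

## 1. The theorem and earlier work

Throughout, $M$ is a connected Kobayashi hyperbolic manifold of complex dimension $n\ge1$, and $G=\operatorname{Aut}(M)$. We write $B_r=\{z\in\mathbb C^n:|z|<r\}$.

Let $W_s\subset M^s$ be the set of tuples such that the only automorphism fixing every entry is the identity. Let $s_0(M)$ be the least $s\ge0$ with $W_s\ne\emptyset$. Define $\widehat s_0(M)$ in the same way, using all holomorphic self-maps instead of automorphisms. Clearly $s_0(M)\le\widehat s_0(M)$.

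**Theorem** (Fridman–Ma–Vigué [FMV, Theorems 2.2, 4.1, 5.1]).

* **(a)** $\widehat s_0(M)\le n+1$.
* **(b)** $s_0(M)=n+1$ if and only if $M$ is biholomorphic to $B_1$.
* **(c)** For every $s\ge1$, the set $W_s$ is open in $M^s$, and it is dense if it is nonempty.

The supplementary results of [FMV], on $\dim G$, taut manifolds and non-hyperbolic manifolds, are not treated here.

### Previously known proofs

Determining sets were introduced in [FKKM]. For bounded domains, Vigué proved $s_0\le n+1$ and the openness of $W_s$ in [V1], and (a) in [V2]. Fridman and Ma [FM] proved (b) and the general density statement for bounded domains.

The proof for manifolds in [FMV] is the simplest that I know of. It imports the main steps from those papers and from Greene and Krantz [GK]. The Greene–Krantz theorem, extended in [BDK], says that a noncompact complex manifold is the ball or $\mathbb C^n$ if some compact group of automorphisms fixes a point and is transitive on the real directions there.

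### What is new

The contribution is the proof. Each imported step is replaced by a direct argument.

| Step | In [FMV] | Here |
|---|---|---|
| The bound $n+1$ | Reduction to [V2, Theorem 5.2] | One average and Cauchy's inequality, giving explicit points |
| Passing from tangent vectors to points | Linearization, a slice, an invariant Hermitian metric, and geodesics | The linearizing chart alone |
| Transitivity of the isotropy group | From [FM]: cases for the subalgebras of $\mathfrak u(2)$, a dimension count, and induction on $n$ | One maximization, valid for all $n\ge2$ |
| Recognizing the ball | Finiteness of $G$ for compact $M$, then [GK] | Continuation of the same chart along one flow |

The main simplifications concern (a) and (b). Part (c) is a case of the principal orbit theorem, and we prove it directly. For density we keep the nearest-point idea of [FM], but replace the slice construction of [FMV] by a standard integral over $G$, as in [P].

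Several other devices are classical. Linearization by averaging is due to H. Cartan [C]. Averages of iterates come from the mean ergodic theorem and are familiar in holomorphic fixed point theory (compare [MV]). Lemma 3 adapts the usual extremal argument for real reflection groups. Lemma 4 uses the principle of complexifying a compact group action (compare [H]). I have not compared these devices with the proofs inside [V2], [GK] and [BDK], and I claim no priority for them individually.

### Background

Besides elementary complex analysis, Lie theory and Riemannian geometry, we use three standard facts.

1. The Kobayashi distance $d$ induces the topology of $M$ and is not increased by holomorphic maps. Every holomorphic map $\mathbb C^n\to M$ is constant [Ba, Ko].
2. With the compact-open topology, $G$ is a Lie group acting smoothly on $M$ ([Ko, Chapter V]; see also [I, §2]).
3. If $n=1$, the universal cover of $M$ is the upper half-plane.

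Part (a) needs only the first fact.

## 2. Proof of (a)

Fix $a\in M$ and a small Kobayashi ball $D$ about $a$, relatively compact in a coordinate chart. Choose the coordinates so that $a=0$ and $B_r\subset D\subset B_1$ for some $r\in(0,1]$. Let $e_1,\dots,e_n$ be the standard basis.

**Proposition 1.** *Let $0<t<r^2/(2n)$. A holomorphic map $f:M\to M$ that fixes $0,te_1,\dots,te_n$ is the identity.*

*Proof.* Since $f$ fixes $a$, it maps $D$ into $D$. The averages of its iterates,
$$F_N=\frac1N\sum_{k=0}^{N-1}f^k:\ D\to B_1,$$
fix the given points and satisfy $|F_N\circ f-F_N|\le 2/N$. By Montel's theorem, a subsequence converges to a holomorphic map $F:D\to\overline{B_1}$. This map fixes the given points, and
$$F\circ f=F. \tag{1}$$

For each $j$, expand $F(\zeta e_j)=\sum_{m\ge1}c_m\zeta^m$ on $|\zeta|<r$. Cauchy's inequality gives $|c_m|\le r^{-m}$. Since $F(te_j)=te_j$ and $t<r/2$,
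$$|F'(0)e_j-e_j|=\Big|\sum_{m\ge2}c_mt^{m-1}\Big|\le\frac{t}{r(r-t)}\le\frac{2t}{r^2}<\frac1n .$$
Hence $\|F'(0)-I\|<1$, so $F$ is injective near $0$. As $f(0)=0$, equation (1) gives $f(z)=z$ near $0$. By the identity theorem, $f=\mathrm{id}$. ∎

## 3. Properness

The remaining parts use the classical fact that $G$ acts properly, which goes back to [DW]. We include a proof for completeness.

**Lemma 2.** *If $g_j\in G$, $x_j\to x$ and $g_jx_j\to y$ in $M$, then a subsequence of $(g_j)$ converges in $G$.*

*Proof.* The $g_j$ are isometries of $d$, so $g_jx\to y$ and $g_j^{-1}y\to x$. Let $\rho(p)$ be the supremum of the radii $r\le1$ for which the closed $d$-ball of radius $r$ about $p$ is compact. The function $\rho$ is positive, $1$-Lipschitz and $G$-invariant.

Let $E$ be the set of $p$ for which $\{g_jp\}$ is relatively compact. It contains $x$. Suppose $p\in E$ and $d(p,p')<\rho(p)$. Along any subsequence with $g_jp\to q$, we have $\rho(q)=\rho(p)$, so $g_jp'$ eventually lies in a compact ball about $q$. Thus $p'\in E$. Since $\rho$ is positive and continuous, $E$ is open and closed. Hence $E=M$.

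The same argument applies to the inverses. By Arzelà–Ascoli, $g_j$ and $g_j^{-1}$ converge locally uniformly along a subsequence. Their limits are mutually inverse holomorphic maps. ∎

It follows that stabilizers are compact, orbits are closed, and $\{g:gC\cap C'\neq\emptyset\}$ is compact whenever $C$ and $C'$ are. The same holds for the diagonal action on $M^s$.

## 4. Proof of (b)

By (a), the equality $s_0(M)=n+1$ is equivalent to:

$$\text{any $n$ points of $M$ are fixed by some automorphism other than the identity.}\tag{$*$}$$

The ball satisfies $(*)$. Indeed, move the first point to $0$ by an automorphism. The other $n-1$ points then lie in a complex hyperplane through $0$, and the orthogonal reflection in that hyperplane fixes all $n$ points.

For the converse, assume $(*)$. We treat $n\ge2$ in §§4.1–4.3 and $n=1$ in §4.4.

### 4.1. Cartan's chart

Fix $a\in M$ and let $K\subset G$ be its stabilizer. Since $K$ is compact, we may choose coordinates centered at $a$ in which all the derivatives $k'(a)$, $k\in K$, are unitary. On a small Kobayashi ball about $a$, which is $K$-invariant, put
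$$\phi(z)=\int_K k'(a)^{-1}k(z)\,dk,$$
where $dk$ is normalized Haar measure. Then $\phi(a)=0$, $\phi'(a)=I$ and $\phi\circ k=k'(a)\phi$.

Shrink the Kobayashi ball so that $\phi$ is biholomorphic onto its image. If $k'(a)=I$, then $k$ is the identity near $a$, and hence everywhere. So $k\mapsto k'(a)$ identifies $K$ with a compact subgroup of $U(n)$. For small $\varepsilon$, the inverse of $\phi$ is a chart $\psi:B_\varepsilon\to M$ with
$$\psi(0)=a,\qquad \psi(kz)=k\psi(z)\quad(k\in K). \tag{2}$$

Given a complex hyperplane through $0$, choose a basis $w_1,\dots,w_{n-1}$ of it inside $B_\varepsilon$. Apply $(*)$ to the points $a,\psi(w_1),\dots,\psi(w_{n-1})$. By (2), we obtain $k\in K\setminus\{I\}$ fixing that hyperplane pointwise. Thus $K$ satisfies the hypothesis of the next lemma.

### 4.2. Reflections give transitivity

**Lemma 3.** *Let $n\ge2$ and let $K\subset U(n)$ be a compact subgroup. Suppose every complex hyperplane through $0$ is fixed pointwise by an element of $K\setminus\{I\}$. Then $K$ is transitive on the unit sphere. Moreover, there are a Hermitian matrix $A$ and a unit vector $u$ such that $Au=u$ and $e^{itA}\in K$ for all real $t$.*

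*Proof.* Let $x_0$ and $y$ be unit vectors. Choose $x\in Kx_0$ maximizing $\operatorname{Re}\langle x,y\rangle$. We claim that $x\in\mathbb Cy$.

Otherwise $x$ and $y$ are linearly independent, so there is a unit vector $v$ for which $\langle x,v\rangle$ is real and positive and $\langle v,y\rangle$ is real and negative. Take $k\in K\setminus\{I\}$ fixing $v^\perp$ pointwise. Then $kv=\lambda v$ with $|\lambda|=1$ and $\lambda\ne1$, so $\operatorname{Re}\lambda<1$. Since $kx=x+(\lambda-1)\langle x,v\rangle v$,
$$\operatorname{Re}\langle kx,y\rangle-\operatorname{Re}\langle x,y\rangle=(\operatorname{Re}\lambda-1)\langle x,v\rangle\langle v,y\rangle>0 .$$
This contradicts maximality and proves the claim.

Thus $K$ is transitive on the complex lines through $0$. As $n\ge2$, the compact Lie group $K$ is infinite, so its Lie algebra contains some $iA\neq0$ with $A$ Hermitian. After multiplying $A$ by a real number, we have $Au=u$ for a unit vector $u$. The orbit $Ku$ meets every complex line through $0$. It is also invariant under unit scalars, because $e^{it}ku=ke^{itA}u$. So it is the whole sphere. ∎

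### 4.3. The chart extends to a biholomorphism

**Lemma 4.** *The chart $\psi$ extends to a biholomorphism $B_R\to M$ for some $R<\infty$.*

*Proof.* Let $R$ be the supremum of the radii $r$ for which $\psi$ extends to a locally biholomorphic map $B_r\to M$. By the identity theorem, these extensions define a locally biholomorphic map $\psi:B_R\to M$ that still satisfies (2). Hyperbolicity gives $R<\infty$.

It suffices to show that $\psi$ is proper. In that case it is a finite covering of the connected manifold $M$. The fiber $\psi^{-1}(a)$ is finite and $K$-invariant, so it equals $\{0\}$ by transitivity on spheres. The covering therefore has one sheet.

*The flow.* Take $A$ and $u$ from Lemma 3, and define a vector field on $M$ by
$$X(p)=-i\,\frac{d}{dt}\Big|_{t=0}e^{itA}\cdot p .$$
It is holomorphic, because $K$ acts smoothly and by holomorphic maps. Its local flow $\Phi_\tau$ therefore consists of local biholomorphisms. Differentiating (2) gives $\psi'(z)Az=X(\psi(z))$. By uniqueness of integral curves,
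$$\psi(z)=\Phi_\tau\big(\psi(e^{-\tau A}z)\big) \tag{3}$$
whenever the arc $\{e^{-\theta A}z:0\le\theta\le\tau\}$ lies in $B_R$.

*Extension at one boundary point.* Suppose $\psi$ is not proper. Then there are a compact set $C\subset M$ and points $z_j\in B_R$ with $|z_j|\to R$ and $\psi(z_j)\in C$. By (2) and transitivity, the points $\psi(|z_j|u)$ lie in the compact set $KC$. For all sufficiently small $\tau>0$, the map $\Phi_\tau$ is defined on a neighborhood of $KC$. Fix such a $\tau$ of the form $\tau=\log(R/|z_j|)$.

Since $e^{-\tau A}(Ru)=|z_j|u$, the right side of (3) defines a locally biholomorphic map $\Psi$ on an open ball $V$ with center $Ru$ and some radius $\delta>0$. Choose $t\in(0,R)$ with $tu\in V$. For $z=tu$, the arc in (3) is a radial segment in $B_R$. Hence the arc lies in $B_R$ for all $z$ near $tu$, and $\Psi=\psi$ there. By the identity theorem, $\Psi=\psi$ on the convex set $V\cap B_R$.

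*Extension across the sphere.* For $k\in K$, the map $k\circ\Psi\circ k^{-1}$ on $kV$ agrees with $\psi$ on $kV\cap B_R$, by (2). Suppose two of the balls $kV$ meet. Their intersection is open and convex, and it contains the midpoint of their centers. That midpoint lies in $\overline{B_R}$, so the intersection meets $B_R$. The two extensions therefore agree on the whole intersection.

These maps thus extend $\psi$ to a locally biholomorphic map on $B_R\cup KV=B_{R+\delta}$. This contradicts the definition of $R$. ∎

This proves (b) for $n\ge2$.

### 4.4. Dimension one

Suppose $M$ is not biholomorphic to the disc. Then $M=\mathbb H/\Gamma$, where $\mathbb H$ is the upper half-plane and the deck group $\Gamma$ is countable and nontrivial. We find a point with trivial stabilizer, contradicting $(*)$.

For $\gamma(z)=(\alpha z+\beta)/(\mu z+\nu)$ in $PSL_2(\mathbb R)$, put
$$q_\gamma(z)=\frac{|\gamma z-z|^2}{\operatorname{Im}z\,\operatorname{Im}\gamma z}=\frac{|\mu z^2+(\nu-\alpha)z-\beta|^2}{(\operatorname{Im}z)^2}.$$
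This function is real-analytic, and it is unbounded if $\gamma\ne\mathrm{id}$. Its value depends only on the hyperbolic distance from $z$ to $\gamma z$. Hence $q_\gamma\circ g=q_{g^{-1}\gamma g}$ for $g\in PSL_2(\mathbb R)$.

Fix $\gamma\in\Gamma\setminus\{\mathrm{id}\}$. Choose $z\in\mathbb H$ such that $dq_\gamma(z)\ne0$, and such that $q_\sigma(z)\ne q_\gamma(z)$ for every $\sigma\in\Gamma$ with $q_\sigma\not\equiv q_\gamma$. These conditions exclude only countably many null sets.

An automorphism of $M$ fixing the image of $z$ lifts to a rotation $g$ about $z$ that normalizes $\Gamma$. The function $q_{g^{-1}\gamma g}=q_\gamma\circ g$ agrees with $q_\gamma$ at $z$, and hence everywhere by the choice of $z$. So the rotation $g'(z)$ preserves the nonzero real covector $dq_\gamma(z)$. Therefore $g=\mathrm{id}$. This completes the proof of (b). ∎

## 5. Proof of (c)

Let $G$ act diagonally on the connected manifold $N=M^s$. Then $W=W_s$ is the $G$-invariant set of points with trivial stabilizer.

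**Openness.** The Lie group $G$ has an open neighborhood $O$ of the identity that contains no nontrivial subgroup. Suppose $x_j\notin W$ and $x_j\to x$. Each $x_j$ is then fixed by some $g_j\notin O$. By Lemma 2, a subsequence of $(g_j)$ converges to some $g\notin O$, and $g$ fixes $x$. Thus $x\notin W$.

**Density.** Since $N$ is connected, it suffices to show that $\overline W$ is open. Let $p\in\overline W$. Take a smooth, compactly supported, positive semidefinite symmetric $2$-tensor $\eta$ on $N$ that is positive definite at $p$. Using right Haar measure, put
$$h=\int_G g^*\eta\,dg .$$
By properness, only a compact set of $g$ contributes over any compact subset of $N$. Hence $h$ is smooth. It is $G$-invariant, and it is a Riemannian metric on a $G$-invariant open neighborhood of $p$. All lengths below refer to $h$.

Choose $r>0$ so that the closed ball of radius $3r$ about $p$ is compact. Choose $w\in W$ at distance less than $r$ from $p$. We show that every $z$ at distance less than $r$ from $p$ belongs to $\overline W$. We may assume $z\notin Gw$.

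The orbit $Gw$ is closed, and paths from $z$ of length at most $2r$ stay in the compact ball. So there is a shortest geodesic $c$ from $z$ to $Gw$. Let $w'\in Gw\subset W$ be its endpoint.

Suppose $g\in G$ fixes an interior point $y$ of $c$. Follow $c$ as far as $y$, and $g\circ c$ afterwards. This is another shortest path from $z$ to $Gw$, so it is a geodesic. It has the same initial segment as $c$, so it equals $c$. Hence $gw'=w'$, and $g=\mathrm{id}$.

Thus all interior points of $c$ lie in $W$, and $z\in\overline W$. This proves (c) and completes the proof of the theorem. ∎
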